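# A short proof of the enumeration of quadratic Thurston maps with at most four postcritical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelsey and Lodge listed all combinatorial classes of non-Euclidean quadratic Thurston maps with at most four postcritical points, by computations in self-similar groups. We prove their theorem using only textbook surface topology and the Schwarz–Pick lemma. The main step is that a double cover of the sphere is determined by its critical values, which forces two obstructed maps with the same portrait to differ by a power of one Dehn twist.

## 1. Introduction

All homeomorphisms and branched covers preserve orientation. A *Thurston map* is a branched self-cover $f$ of the sphere, of degree at least two, whose postcritical set $P_f$ is finite. Two Thurston maps $f,f'$ are *equivalent* if $h_0\circ f=f'\circ h_1$ for homeomorphisms $h_0,h_1:(S^2,P_f)\to(S^2,P_{f'})$ that are isotopic rel $P_f$.

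Suppose $|P_f|=4$. A simple closed curve in $S^2\setminus P_f$ is *essential* if it separates $P_f$ into two pairs. We write $\simeq$ for isotopy relative to the four marked points. An essential curve $\gamma$ is *obstructing* if some component of $f^{-1}(\gamma)$ is isotopic to $\gamma$, and the degrees $d_i$ of $f$ on the essential components satisfy $\sum 1/d_i\ge1$.

Let $\mathcal Q$ be the class of quadratic Thurston maps with $|P_f|=4$ that are *non-Euclidean*, meaning that the orbifold Euler characteristic is nonzero. For these maps the condition says that the orbifold is not $(2,2,2,2)$, or equivalently that **$P_f$ contains a critical point**.

### The list

Put $B=\{0,1,\infty\}$ and $X=\widehat{\mathbb C}\setminus B$. For $a\in X$ and $p\in B$, let $M_{a,p}$ be the Möbius involution that exchanges $a$ with $p$ and exchanges the other two points of $B$.

Each map below is $G=N\circ s$, where $s(z)=(1-2z)^2$ in rows 1–3 and $s(z)=z^2$ in rows 4–7. The column $q$ gives the non-critical fixed point of $G$ in $B$, if there is one. The column $a_*$ gives a base point.

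| row | $G(z)$ | $N(w)$ | fixed points in $X$ | allowed $p$ | $q$ | $a_*$ |
|---|---|---|---|---|---|---|
| 1 | $(1-2z)^2$ | $w$ | $1/4$ | $0,1,\infty$ | $1$ | $1/4$ |
| 2 | $1/(1-(1-2z)^2)$ | $1/(1-w)$ | roots of $4a^3-4a^2+1$ | $0,1,\infty$ | – | – |
| 3 | $1-1/(1-2z)^2$ | $1-1/w$ | $1\pm i/2$ | $0,1,\infty$ | $0$ | $1+i/2$ |
| 4 | $z^2$ | $w$ | none | $\infty$ | $1$ | $1/4$ |
| 5 | $1-z^2$ | $1-w$ | $(-1\pm\sqrt5)/2$ | $1$ | – | – |
| 6 | $1/z^2$ | $1/w$ | $e^{\pm2\pi i/3}$ | $0$ | $1$ | $e^{-2\pi i/3}$ |
| 7 | $1/(1-z^2)$ | $1/(1-w)$ | roots of $a^3-a+1$ | $1$ | – | – |

Let $\hat\alpha$ and $\hat\beta$ be the counterclockwise circles through $1/4$ centred at $0$ and $1$. In rows 1, 3, 4 and 6, let $\ell$ be the segment from $a_*$ to $N(1/4)$, and put
$$\alpha=\ell\cdot N(\hat\alpha)\cdot\bar\ell,\qquad \beta=\ell\cdot N(\hat\beta)\cdot\bar\ell .$$
Let $T_\lambda$ be the homeomorphism obtained by pushing $a_*$ along a loop $\lambda$ in $X$. Paths are read from left to right, so $T_{\alpha\beta^n}\simeq T_\beta^n\circ T_\alpha$. For $n\in\mathbb Z$ and allowed $p$, define
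$$F_n=T_\beta^n\circ T_\alpha\circ M_{a_*,p}\circ G\quad\text{(rows 1, 3, 6)},\qquad F_n=T_\beta^n\circ M_{a_*,p}\circ R\circ G\quad\text{(row 4)}.$$
Here $R$ is a homeomorphism that preserves the real line, fixes $B$ pointwise, and sends $1/16$ to $1/4$.

**Theorem (Kelsey–Lodge [KL]).** *Let $f$ be a quadratic Thurston map.*

1. *If $|P_f|\le3$, then $f$ is equivalent to one of the seven maps $G$.*
2. *If $f\in\mathcal Q$ has no obstructing curve, then $f$ is equivalent to one of the 25 maps $M_{a,p}\circ G$, where $p$ is allowed and $a\in X$ is fixed by $G$.*
3. *If $f\in\mathcal Q$ is not equivalent to a rational map, then $f$ is equivalent to a member of one of the eight families $(F_n)_{n\in\mathbb Z}$.*

These are the three tables in the main theorem of [KL], with the same representatives. (The real fixed point in row 7 is $-1.3247\ldots$, misprinted there as $-1.347$.) Section 7 shows in addition that no class is listed twice.

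### Previous work

To my knowledge, [KL] contains the only previous proof of the full theorem. It extends the method that Bartholdi and Nekrashevych [BN] used for the three polynomial portraits. It computes fourteen wreath recursions, their possibly infinite nuclei, and the attractors of seven extended virtual endomorphisms. It then identifies the resulting cycles, partly through further computations of curve attractors.

Several related results are known. Belk, Lanier, Margalit and Winarski [BLMW] treat polynomial twisting problems by lifting trees. Koch, Pilgrim and Selinger [KPS, §9] study families of twists about an obstruction. For a class of maps containing $\mathcal Q$, Prochorov [Pr] proves that a non-realizable map has a unique fixed Levy curve. He also determines which Hurwitz classes contain such maps, and shows that these contain infinitely many. Saenz and Samji [SS] determine which bicritical portraits admit obstructed maps. These statements do not give the hard part of the enumeration, which is that *one* twist family exhausts the obstructed maps with a given portrait.

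### What is new

The new ingredient is the direct proof of this exhaustion, Proposition 2. It makes all the group computations unnecessary. The resulting proof of the Theorem uses no self-similar groups, no Teichmüller theory, and not even Thurston's characterization theorem.

Two supporting steps adapt known ideas and are proved here in full. Section 4 is a topological version of the Möbius reduction in [KL]. Section 5 is the familiar pullback argument for an extra marked point; compare [SY, BD, Pr]. The general principle that obstructed maps are described by pieces and twisting data goes back to Pilgrim [Pi].

## 2. Standard facts

The first two facts are covering space theory. For the others see [FM, Chapters 1–4].

**(S1)** A quadratic branched cover has two critical points, and each is the only preimage of its value. A simple closed curve separating the critical values has connected preimage. If two quadratic covers $f,f'$ have the same critical values, then $f'=f\circ h$ for exactly two homeomorphisms $h$. These differ by the deck involution of $f$.

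**(S2)** An isotopy relative to a set containing the critical values lifts to an isotopy relative to the preimage of that set. In particular, being obstructing depends only on the isotopy class of a curve. So an essential curve is obstructing if it maps homeomorphically onto an isotopic curve.

**(S3)** A homeomorphism of the sphere that fixes each of two or three marked points is isotopic to the identity relative to them.

**(S4)** Let $P$ consist of four points.

- Two essential curves that give the same partition of $P$ differ by a homeomorphism fixing $P$ pointwise.
- A homeomorphism that fixes $P$ pointwise and preserves the isotopy class of an essential curve $\gamma$ is isotopic to a power of the Dehn twist $\tau_\gamma$. (Cut along $\gamma$ and use (S3).)
- If $P=B\cup\{a\}$, then $M_{a,p}$ preserves the isotopy class of every essential curve. (It lifts to a translation of the torus branched over $P$.)

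**(S5)** Fix $a\in X$. The *trace* of an isotopy $\phi_t$ fixing $B$ pointwise is the path $\phi_t(a)$ in $X$. Every path starting at $\phi_0(a)$ is the trace of such an isotopy starting at $\phi_0$. The trace can be replaced by any homotopic path without changing $\phi_0$ or $\phi_1$. Pushing $a$ along a simple loop around one point $q\in B$ gives $\tau_\gamma^{\pm1}$, where $\gamma$ runs parallel to the loop and encloses $a$ and $q$.

## 3. Obstructed maps with the same portrait

For $f\in\mathcal Q$, write $P=P_f$. Let $V$ be the pair of critical values and let $W=P\setminus V$.

**Lemma 1.** *An obstructing curve $\gamma$ separates $V$ from $W$. Let $D$ be the closed disc it bounds around $W$. Then $f^{-1}(D)$ consists of two disjoint discs $D_1,D_2$, each mapped homeomorphically onto $D$, with $\partial D_1\simeq\gamma$. The pair $S=D_1\cap P$ is the unique member of $\{V,W\}$ that contains no critical point.*

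*Proof.* If $\gamma$ separated the two critical values, its preimage would be a single curve of degree two, giving $\sum1/d_i\le1/2$. So $\gamma$ separates $V$ from $W$, and $f$ is unbranched over $D$.

Number the two preimage discs so that $\partial D_1\simeq\gamma$. Then $S$ is $V$ or $W$. The disc $D_1$ contains no critical point. Since $P$ contains one, it lies in the other pair. ∎

**Proposition 2.** *Let $f,f'\in\mathcal Q$ have the same postcritical set $P$, the same critical values, and the same restriction to $P$. Suppose that $\gamma$ is obstructing for $f$ and that $f'$ also has an obstructing curve. Then $f'$ is equivalent to $\tau_\gamma^n\circ f$ for some $n\in\mathbb Z$.*

*Proof.* Both curves separate $V$ from $W$. After conjugating $f'$ by a homeomorphism fixing $P$ pointwise, we may assume that $\gamma$ is obstructing for both maps.

Let $D_i$ and $D_i'$ be the discs of Lemma 1 for $f$ and $f'$. For either map, the critical points in $P$ are the points of $P$ sent into $V$. The pair $S$ is therefore the same for both: $D_1\cap P=D_1'\cap P$.

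By (S1), $f'=f\circ h$ for a homeomorphism $h$. The deck involution exchanges $D_1$ and $D_2$, so we can choose $h$ with $h(D_i')=D_i$ for $i=1,2$.

We claim that $h$ fixes each $z\in P$. We have $f(h(z))=f'(z)=f(z)$.

- If $f(z)\in V$, then $f(z)$ has only one preimage, so $h(z)=z$.
- If $f(z)\in W$, then it has one preimage in each $D_i$. Since $h(z)\in D_1\iff z\in D_1'\iff z\in D_1$, again $h(z)=z$.

Also $h(\gamma)\simeq h(\partial D_1')=\partial D_1\simeq\gamma$. By (S4), $h\simeq\tau_\gamma^n$ for some $n$. The identity $\tau_\gamma^n\circ f'=(\tau_\gamma^n\circ f)\circ h$ is the required equivalence. ∎

## 4. A normal form

**Lemma 3.** *Let $g$ be a quadratic branched cover with $g(B)\subset B$ and with critical values in $B$. After conjugation by a Möbius map permuting $B$, we have $g=G\circ\psi$, where $G$ is in the table and $\psi$ is a homeomorphism fixing $B$ pointwise.*

*Proof.* The set $g^{-1}(B)$ contains $B$. It consists of the two critical points and two other points with a common image. After relabelling $B$, there are thus two cases.

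- The points $0,\infty$ are critical. Put $s=z^2$.
- The point $\infty$ is critical and $g(0)=g(1)$. Put $s=(1-2z)^2$.

Let $N$ be the Möbius map permuting $B$ with $N(1)=g(1)$ and $N(\infty)=g(\infty)$. Then $N\circ s$ and $g$ have the same critical values and agree on $B$. By (S1), $g=N\circ s\circ\psi$ with $\psi(1)=1$. Each of $0$ and $\infty$ is the only point other than $1$ in its fibre, so $\psi$ fixes these too.

In the first case, exchanging the labels $0,\infty$ conjugates $N$ by $1/w$. This reduces the six possible maps $N$ to those in rows 4–7. In the second case, exchanging the labels $0,1$ replaces $N$ by $1-N$. So we can make $N$ an even permutation, which gives rows 1–3. ∎

**Lemma 4.** *Every map in $\mathcal Q$ is conjugate to a map*
$$f=M_{a,p}\circ G\circ\psi,\qquad P_f=B\cup\{a\},\qquad f(a)=p,\tag{1}$$
*where $G$ is in the table, $p$ is allowed, and $\psi$ is a homeomorphism fixing $B$ pointwise.*

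*Proof.* Each point of $W$ is postcritical but is not a critical value. It is therefore the image of a non-critical point of $P$.

Suppose $P$ contains exactly one critical point. The other three points map onto $W$, so some $p\in W$ has exactly one preimage $a$ in $P$. We have $a\ne p$, since otherwise no critical orbit could reach $a$. Move $P\setminus\{a\}$ to $B$ by a conjugation. Then $g=M_{a,p}\circ f$ maps $B$ into $B$ and has its critical values in $B$. Only one point of $B$ is critical, so Lemma 3 gives (1) with $G$ in rows 1–3. There every $p$ is allowed.

Suppose $P$ contains both critical points. Then $f$ permutes $P$, and each cycle contains a critical point. Label the critical points $0,\infty$ and the other two points $1,a$. For a suitable labelling the permutation is one of
$$(0\ 1)(\infty\ a),\qquad(\infty\ 0\ a\ 1),\qquad(0\ 1\ \infty\ a),\qquad(0\ a\ 1)(\infty).\tag{2}$$
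Then $p=f(a)$ is $\infty,1,0,1$ respectively. The map $g=M_{a,p}\circ f$ permutes $B$ as $\mathrm{id}$, $(0\ 1)$, $(0\ \infty)$, $(0\ 1\ \infty)$. These are the maps $N$ of rows 4–7, so the proof of Lemma 3 gives (1) without relabelling. ∎

The pair $(G,p)$ determines the *portrait* of (1), that is, the critical orbits with their local degrees. For rows 4–7 the portraits are given by (2). For rows 1–3 they are as follows, where $c$ and $\infty$ are the critical points.

| row | $p=0$ | $p=1$ | $p=\infty$ |
|---|---|---|---|
| 1 | $c\to a\to0\to\infty\to1\to\infty$ | $c\to\infty\to0\to a\to1\to a$ | $c\to1\to0\to0$; $\infty\to a\to\infty$ |
| 2 | $c\to\infty\to a\to0\to1\to1$ | $c\to a\to1\to0\to0$; $\infty\to\infty$ | $c\to0\to a\to\infty\to1\to a$ |
| 3 | $c\to1\to a\to0\to a$; $\infty\to\infty$ | $c\to0\to\infty\to a\to1\to\infty$ | $c\to a\to\infty\to0\to1\to1$ |

The maps listed in parts 2 and 3 of the Theorem have these same portraits, so they all belong to $\mathcal Q$.

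## 5. Rational or obstructed

**Proposition 5.** *Let $f$ be as in (1). Then either $f$ is equivalent to $M_{y,p}\circ G$ for a fixed point $y\in X$ of $G$, or $f$ has an obstructing curve.*

*Proof.* Write $M_x=M_{x,p}$. Call a pair $(\phi,\phi')$ of homeomorphisms fixing $B$ pointwise *linked* if
$$\phi\circ f=M_{\phi(a)}\circ G\circ\phi'.$$
Evaluating at $a$ gives $G(\phi'(a))=\phi(a)$.

If $(\phi_0,\phi_0')$ is linked, then every isotopy $\phi_t$ rel $B$ lifts to an isotopy $\phi_t'$ rel $B$ with $(\phi_t,\phi_t')$ linked. Indeed, $M_{\phi_t(a)}\circ\phi_t\circ\phi_0^{-1}\circ M_{\phi_0(a)}$ is an isotopy rel $B$ starting at the identity. Lift it under $G$, starting at the identity, and precompose the lift with $\phi_0'$.

The pair $(\mathrm{id},\psi)$ is linked. By (S3) and (S5), there is an isotopy $\phi_t$ rel $B$ from $\phi_0=\mathrm{id}$ to $\phi_1=\psi$ with smooth trace. Repeated lifting extends it to all $t\ge0$, with $(\phi_t,\phi_{t+1})$ linked. Its trace $x(t)$ satisfies
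$$G(x(t+1))=x(t).$$
Let $\eta_n$ be the restriction of $x$ to $[n,n+1]$.

*Claim. There is a non-critical fixed point $y$ of $G$ such that every neighbourhood of $y$ contains some $\eta_n$.*

Let $L_n$ be the hyperbolic length of $\eta_n$ in $X$. The map $G:G^{-1}(X)\to X$ is a covering, and $G^{-1}(X)\subsetneq X$. By Schwarz–Pick, $G$ strictly expands the hyperbolic metric of $X$, uniformly on compact subsets of $G^{-1}(X)$. In particular $L_{n+1}\le L_n$.

Suppose a subsequence of $x(n)$ converges to a point $y\in X$. The corresponding paths $\eta_n$ lie in a compact set $K\subset X$, so their successors lie in the compact set $G^{-1}(K)$. Hence there is $\kappa<1$ with $L_{n+1}\le\kappa L_n$ infinitely often, and $L_n\to0$. Along the subsequence $\eta_n$ shrinks to $y$, so $G(y)=y$. This point is not critical, because the critical values lie in $B$.

Otherwise, since the lengths are bounded, $x(t)$ eventually leaves every compact subset of $X$. By continuity it converges to a single point $y\in B$, and $G(y)=y$. The backward orbit $x(n)\ne y$ cannot converge to a superattracting fixed point, so $y$ is not critical. This proves the claim.

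Choose a closed round disc $U$ centred at $y$ on which $G$ is injective, so small that $U\cup G(U)$ misses $B\setminus\{y\}$. Choose a smaller concentric disc $U'$ in the interior of $U\cap G(U)$, and choose $n$ with $\eta_n$ in the interior of $U'$.

*Case $y\in X$.* Push $x(n)$ to $y$ within $U'$. This gives an isotopy from $\phi_n$ to some $h_0$. Its lift goes from $\phi_{n+1}$ to some $h_1$. The lifted trace is obtained by applying $(G|_U)^{-1}$, so it lies in $U$ and ends at $y$. Thus $h_0$ and $h_1$ are joined, via $\phi_n$ and $\phi_{n+1}$, by an isotopy whose trace is a loop in $U$. By (S5) they are isotopic rel $P$. They are linked, so $f$ is equivalent to $M_y\circ G$.

*Case $y\in B$.* Put $C=\partial U$. Relative to $\phi_n(P)=B\cup\{x(n)\}$, both $C$ and $G(C)$ are isotopic to the essential curve $\partial U'$. By (S4), so is $M_{x(n)}(G(C))$. Therefore
$$f=\phi_n^{-1}\circ M_{x(n)}\circ G\circ\phi_{n+1}$$
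maps $\phi_{n+1}^{-1}(C)$ homeomorphically onto a curve isotopic to $\phi_n^{-1}(C)$. The curves $\phi_t^{-1}(C)$ avoid $P$ for $n\le t\le n+1$, so $\phi_{n+1}^{-1}(C)\simeq\phi_n^{-1}(C)$. By (S2) this curve is obstructing. ∎

## 6. Proof of the Theorem

It remains to recognize the particular representatives $F_n$.

**Lemma 6.** *In each of the eight families, $F_0$ has an obstructing curve $\gamma$ with $T_\beta\simeq\tau_\gamma^{\pm1}$.*

*Proof.* In row 4, let $e=[1/4,1]$. In rows 1, 3, 6, let $H$ be the lower, upper, lower open half-plane respectively. In these rows let $e$ be a smooth arc from $a_*$ to $q$ with interior in $H$, transverse to the real line. Let $\gamma$ bound a thin neighbourhood of $e$.

Use the coordinate $w=N^{-1}(z)$. Then $q$ becomes $1$, and $a_*$ becomes $w_*=1/4,\ 2i,\ 1/4,\ e^{2\pi i/3}$ in rows 1, 3, 4, 6. The arc $e$ becomes isotopic to the segment $[w_*,1]$. The path $\ell$ is constant or reaches $1/4$ through the upper half-plane. So $\beta$ runs around $e$, and $T_\beta\simeq\tau_\gamma^{\pm1}$ by (S5).

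In row 4, $R\circ G$ maps $e$ homeomorphically onto itself. In the other rows we show that $T_\alpha(G(e))\simeq e$.

In the $w$-coordinate, $G(e)$ is $s(e)$. The map $s$ sends $H$ homeomorphically onto the slit plane $\mathbb C\setminus[0,\infty)$. The arc $s(e)$ starts out from $w_*$ in the upper half-plane; in row 1 this holds because $s'(1/4)<0$. It reaches $1$ from below, because $s'(q)=4,-4,2$ in rows 1, 3, 6.

Push $w_*$ along $s(e)$ until it is just below $1$, then upward across $(0,1)$, then back to $w_*$ through the upper half-plane. This shrinks $s(e)$ to a short arc, turns it about $1$, and stretches it to an arc isotopic to $[w_*,1]$. The loop of the push crosses the slit once, upward between $0$ and $1$. Since the slit plane is simply connected, this loop is homotopic to $N^{-1}(\alpha)$. Hence $T_\alpha(G(e))\simeq e$.

In all four rows $G$ is injective on $e$ and has no critical point there, so it is injective near $e$. By (S4), the factor $M_{a_*,p}$ does not change isotopy classes of essential curves. Thus $F_0$ maps $\gamma$ homeomorphically onto an isotopic curve, and $\gamma$ is obstructing. ∎

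**Proof of part 1.** If $|P_f|=3$, move $P_f$ to $B$. Lemma 3 gives $f=G\circ\psi$, and $\psi$ is isotopic to the identity rel $B$ by (S3). So $f$ is equivalent to $G$.

Otherwise $P_f$ is just the pair of critical values. This pair is forward invariant, so it is also the pair of critical points. Move it to $\{0,\infty\}$. By (S1), $f=z^{\pm2}\circ\psi$, and we choose the sign so that $\psi$ fixes $0$ and $\infty$. Again (S3) applies.

**Proof of part 2.** Apply Lemma 4 and Proposition 5.

**Proof of part 3.** Put $f$ in the form (1), and write $M=M_{a,p}$. By Proposition 5, $f$ has an obstructing curve. Let $S$ be the pair from Lemma 1, so that $f(S)=W$.

Both $V$ and $f(B)$ lie in $M(B)=P\setminus\{p\}$. So $p\in W$, and $a$ is its only preimage in $P$. Hence $S=\{a,q\}$ for some non-critical point $q\in B$.

A double transposition preserves every partition of four points into pairs. Thus $M(W)$ is the member of $\{V,W\}$ containing $M(p)=a$, namely $S$. Therefore $G\circ\psi=M\circ f$ maps $S$ onto itself. It fixes $a$, so $G(q)=q$. Since $G$ has a non-critical fixed point in $B$, it lies in row 1, 3, 4 or 6.

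Conjugate $f$ by a homeomorphism that fixes $B$ pointwise and sends $a$ to $a_*$. Now $f$ has the same postcritical set, the same critical values, and the same action on that set as the map $F_0$ belonging to $(G,p)$. By Lemma 6 and Proposition 2, $f$ is equivalent to $T_\beta^n\circ F_0=F_n$ for some $n$. ∎

## 7. Supplement: no class is listed twice

The Theorem is now proved. We add the irredundancy that is also asserted in [KL]. Only in this section do we use part of Thurston's theorem [DH]: *a rational map in $\mathcal Q$ has no obstructing curve, and two equivalent rational maps in $\mathcal Q$ are Möbius conjugate.*

The seven maps $G$ have distinct portraits, and so do the thirteen pairs $(G,p)$ of Section 4. Each $F_n$ has the obstructing curve of Lemma 6, so it is not equivalent to a rational map.

A Möbius conjugacy between $M_{a,p}\circ G$ and $M_{a',p}\circ G$ induces a symmetry of the portrait. The only nontrivial symmetry is $(0\ \infty)(1\ a)$, in rows 4 and 6. It preserves the cross-ratio, so $a=a'$.

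It remains to separate the members of one family. The following facts are known (see [Pr] and [KPS, §9]); we give a direct proof.

**Lemma 7.** *Let $\gamma$ be obstructing for $f\in\mathcal Q$. Then every obstructing curve of $f$ is isotopic to $\gamma$, and the maps $\tau_\gamma^n\circ f$ are pairwise inequivalent.*

*Proof.* Let $D,D_1,D_2$ be as in Lemma 1. Suppose $\delta\not\simeq\gamma$ is also obstructing, and put it in minimal position with $\gamma$. The curves meet, since disjoint essential curves on a four-marked sphere are isotopic.

An arc of $\delta\setminus D$ forms no bigon with $\gamma$. It therefore separates the two critical values within the complement of $D$. By (S1), each lift of this arc joins $\partial D_1$ to $\partial D_2$.

Let $\delta_1\simeq\delta$ be the degree-one preimage of $\delta$ given by Lemma 1. It meets $\partial D_1\cup\partial D_2$ in exactly $|\delta\cap\gamma|$ points, and at least one of them lies on $\partial D_2$. So $|\delta_1\cap\partial D_1|<|\delta\cap\gamma|$, contradicting minimality.

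For the second assertion, put $\tau=\tau_\gamma$. Write $f\approx f'$ if $f'=f\circ\theta$ with $\theta\simeq\mathrm{id}$. By (S2), mapping classes act on these classes by composition on either side.

The twist $\tau$ lifts to the product of the twists about $\partial D_1$ and $\partial D_2$. The disc $D_2$ misses $S$ and the critical points, so it contains at most one point of $P$. The second twist is therefore trivial, and $\tau f\approx f\tau$.

Since $\gamma$ is obstructing for every $\tau^nf$, it suffices to suppose that $f$ is equivalent to $\tau^kf$ and to show that $k=0$. We then have $hfh^{-1}\approx\tau^kf$ for a homeomorphism $h$ preserving $P$. By uniqueness of the obstructing curve, $h(\gamma)\simeq\gamma$, so $h$ commutes with $\tau$ up to isotopy. Also $h^{12}$ fixes $P$ pointwise, so it is isotopic to a power of $\tau$. Hence
$$f\approx h^{12}fh^{-12}\approx\tau^{12k}f\approx f\tau^{12k}.$$
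Thus $\tau^{12k}$ is isotopic rel $P$ to a deck transformation of $f$. That transformation fixes the non-critical points of $S$, so it is the identity. Dehn twists about essential curves have infinite order, so $k=0$. ∎
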